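\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\Cp{\mathcal C}
\newcommand\Sob{\mathsf H}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\curl{\operatorname{curl}}
\newcommand\dv{\operatorname{div}}

\begin{document}
\title{The zero-thickness limit of viscous random vortex filaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
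We remove the regularization from the random vortex filament problem in a viscous fluid. Let the initial vorticity be carried by a Brownian loop, or by a fractional Brownian loop of any Hurst index $H\in(1/3,1)$, with circulation below a deterministic multiple of the viscosity. We prove that, almost surely, all Leray solutions issued from the regularized filament obey a sharp energy bound independent of its thickness. Along subsequences they converge to global suitable solutions of the Navier--Stokes equations starting from the filament itself. However small the circulation, the initial velocity lies outside $B^{-1}_{\infty,\infty}+L^2_{\rm loc}$. The proof rests on a new a priori estimate which tolerates unbounded local Reynolds numbers at every scale.
\end{abstract}

\maketitle

\section{The viscous filament equation}

We study the Cauchy problem
\begin{equation}\label{NS}
\begin{cases}
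\partial_tu+\dv(u\otimes u)+\nabla p=\Delta u,\quad \dv u=0, & t>0,\ x\in\R^3,\\[2pt]
\curl u(0)=\Gamma\int_0^1\delta(x-\gamma_\xi)\,d\gamma_\xi,
\end{cases}
\end{equation}
when the vortex line $\gamma$ is a closed geometric rough path, for instance a Brownian loop. The viscosity is one, so the circulation $\Gamma$ is a Reynolds number. The initial velocity $u_0$ is the distribution obtained for $\mu=0$ in
\begin{equation}\label{BS}
u_0^\mu(x)=\Gamma\int_0^1\nabla G_\mu(x-\gamma_\xi)\times d\gamma_\xi,\qquad G_\mu(x)=\frac1{4\pi(|x|^2+\mu^2)^{1/2}} .
\end{equation}
For $\mu>0$ this is Rosenhead's smooth, finite-energy field for a filament of thickness $\mu$ \cite{Ros}. Our main result, Theorem \ref{thm:main}, says that the thickness can be sent to zero. For the Brownian loop there is a deterministic $\Gamma_0>0$ such that, almost surely, if $|\Gamma|\le\Gamma_0$ then \emph{every} Leray solution $u^\mu$ with datum $u_0^\mu$ satisfies
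\[
\|u^\mu(t)\|_{L^2}^2\le C\,\Gamma^2\,t^{-1/2},\qquad 0<t\le T(\gamma),\quad\mu>0 .
\]
The limits as $\mu\to0$ are global suitable solutions of \eqref{NS}, and the rate $t^{-1/2}$ is attained.

Random vortex lines were proposed as a model of the small scales of turbulence by Chorin \cite{Cho}. Gallavotti \cite{Gal} suggested that the oscillations of a very irregular line might tame the singularity of the Biot--Savart law. The statistical mechanics of Brownian filaments was developed by Flandoli \cite{Fla} and by Flandoli and Gubinelli \cite{FG}, who gave the filament a cross-section in order to make its energy finite. Their dynamics has been studied for a regularized inviscid equation, in which the curve is transported by a field such as \eqref{BS} with $\mu>0$ fixed. Bessaih, Gubinelli and Russo \cite{BGR} solved this equation locally for H\"older rough paths of exponent above $1/3$, a class which contains the fractional Brownian loops with $H>1/3$. Brze\'zniak, Gubinelli and Neklyudov \cite{BGN} made the solutions global by means of the energy method of Berselli and Gubinelli \cite{BG}, and they singled out the removal of the regularization as a major open problem. That method controls the velocity by the initial energy, which diverges as $\mu\to0$.

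For regular curves viscosity is known to remove the singularity. Giga and Miyakawa \cite{GM} solved \eqref{NS} globally for small circulation, when the vorticity is a measure in a critical Morrey space. Arbitrary circulation was reached by Gallay and \v Sver\'ak \cite{GS} for circles, and by Bedrossian, Germain and Harrop-Griffiths \cite{BGH} for smooth closed curves and short times. A Brownian loop has infinite length, and its vorticity is not a measure. At every scale $r$ it induces velocities of order $\Gamma/r$, so the problem is critical for the Navier--Stokes scaling. Moreover, a positive fraction of its pieces wind many times, and around them the local Reynolds number is large even if $\Gamma$ is small.

As a consequence, $u_0$ does not belong to $B^{-1}_{\infty,\infty}+L^2_{\rm loc}$, as we shall prove. This space contains the data of the works just quoted and those of Koch and Tataru \cite{KT}. It contains the locally square integrable data of Leray \cite{Ler} and Lemari\'e-Rieusset \cite{LR}, and the data treated by Calder\'on's splitting \cite{Cal,AB,Pop}. It also contains the randomized data of Nahmod, Pavlovi\'c and Staffilani \cite{NPS} and of Wang and Wang \cite{WW}, which have low Sobolev regularity but are subcritical.

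Very recently Cheskidov and Hou \cite{CH} characterized the distributions on the torus which are initial data of weak solutions, and obtained for each of them a solution that is smooth at positive times. Thus, at least in the periodic setting, the existence of \emph{some} distributional solution is no longer the difficulty. An existence statement does not tell whether the flows of filaments of positive thickness stay bounded as the thickness shrinks, nor whether the solution is related to them. For this one needs an a priori estimate, and such estimates are scarce at the critical scaling: Palasek \cite{Pal} has shown that the natural ones fail even for smooth data bounded in $BMO^{-1}$.

Our aim is to prove such an estimate for the whole family of random loops considered in \cite{BGR}. At time $t=\ell^2$ we compare the energy in a set with a capacity, which counts the cubes needed to cover the set at each scale $\rho\ge\ell$ with the weight $(\rho/\ell)^{1/2}$. A bound in the resulting norm makes the local Reynolds number small on average, but lets it be arbitrarily large on scattered sets. Where it is small, the solution follows the heat flow. Where it is large, we apply the local energy inequality to entire connected clusters of cubes, so that energy can enter only through a quiet boundary. A connected cluster is cheap to cover at large scales, and energy which merely persists becomes smaller in our norm as time increases. These two facts close the estimate.

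The local energy estimates that we use go back to \cite{CKN,LR}, and the time integral of $|u|^2$ plays the same role as in \cite{KT}. The probabilistic part relies on a tree-counting argument of a kind familiar in multiscale analysis, see for example \cite{Szn}, and on a Gaussian H\"older inequality from \cite{CDP}.

Several questions remain open. We do not prove that the limit is unique or smooth, although all limits agree to leading order in $\Gamma$. We do not treat large circulation, for which the clusters would no longer be sparse. Finally, viscosity is essential to the argument, and the inviscid equation with $\mu=0$ is not addressed.

\section{Definition and Properties of Rough Currents and Capacities}

Let $\D=\{1,\frac12,\frac14,\dots\}$. \emph{Sums over $r$ or $\rho$ always run over $\D$.} For $r\in\D$ let $\mathcal Q_r$ be the family of closed dyadic cubes of side $r$. A cube $Q$ has centre $x_Q$, and $aQ$ is the concentric cube dilated by $a$. The open $\rho$-neighbourhood of a set $S$ is $S_\rho$. Sobolev spaces are denoted by $\Sob^s$, and $\|\cdot\|_2$ is the norm of $L^2(\R^3)$.

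We put $k(x)=c(1+|x|)^{-4}$, normalized by $\int k=1$, and $k_r=r^{-3}k(\cdot/r)$. Then
\begin{equation}\label{kernel}
k_r(x)\le C_ak_r(y)\quad\text{if }|x-y|\le ar,\qquad\qquad k_r*k_R\le Ck_R\quad\text{if }r\le R .
\end{equation}
The second bound is clear for $|x|\le R$. For $|x|>R$ it follows by splitting the convolution at $|y|=|x|/2$.

Fix $\nu\in(1/3,1/2]$ and a geometric $\nu$-H\"older rough path $(\gamma,\mathbb X)$ in $\R^3$ with $\gamma_0=\gamma_1$, see \cite{FH,Gub}. Its trace is $K=\gamma([0,1])$, and its current is the rough integral
\[
J(f)=\int_0^1f(\gamma_\xi)\cdot d\gamma_\xi .
\]
This is a distribution of order two supported in $K$. It is divergence free because the path is closed and geometric. Formula \eqref{BS} means $u_0^\mu=\Gamma\curl(G_\mu*J)$, so that $\curl u_0=\Gamma J$. The size of the piece of the curve over an interval $I$, seen at scale $r$, is
\[
Y_r(I)=1+r^{-1}|I|^\nu\big(\|\gamma\|_{\nu,I}+\|\mathbb X\|_{2\nu,I}^{1/2}\big),
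\]
where the H\"older seminorms are taken over $I$.

\begin{lemma}\label{lem:rough}
{\rm(a)} If $\|\nabla^jf\|_\infty\le r^{-j}$ for $j\le2$, then $|\int_If(\gamma)\cdot d\gamma|\le CrY_r(I)^3$. The integral vanishes if $\gamma(I)$ misses the support of $f$.

{\rm(b)} For $\rho\le r$, the set $\gamma(I)$ is covered by at most $2Y_r(I)^3(r/\rho)^{1/\nu}$ closed balls of radius $\rho$.
\end{lemma}

\begin{proof}
By \cite[Theorem 4.4]{FH}, the integral over $I=[\eta,\xi]$ differs from $f(\gamma_\eta)\cdot(\gamma_\xi-\gamma_\eta)+\nabla f(\gamma_\eta)\mathbb X_{\eta\xi}$ by at most
\[
C\|\nabla^2f\|_\infty\big(\|\gamma\|_{\nu,I}^3+\|\gamma\|_{\nu,I}\|\mathbb X\|_{2\nu,I}\big)|I|^{3\nu}.
\]
This gives (a). For (b), cut $I$ into $\lceil(Y_r(I)r/\rho)^{1/\nu}\rceil$ equal parts.
\end{proof}

We now introduce the norm in which the energy density will be measured. Fix $\kappa\in[3/2,2)$.

\begin{definition}
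For $\rho\in\D$, $0<\ell\le1$ and a Borel set $S\subset\R^3$ let
\[
w_\rho=\sum_{r\ge\rho}(\rho/r)^\kappa\,k_r*\one_{K_r},\qquad
\Cp_\ell(S)=\ell^{1/2}\Big(1+\sum_{\rho\ge\ell}\rho^{-5/2}\int_{S_\rho}w_\rho\Big),
\]
and for a function $f$ on $\R^3$ let
\[
\|f\|_{[\ell]}=\sup_S\frac1{\Cp_\ell(S)}\int_S|f| .
\]
\end{definition}

By monotone convergence it suffices to take the supremum over bounded sets. The weight $w_\rho$ is integrable, at most $2$, and bounded below within distance $5\rho$ of $K$.

\begin{remark}
The integral $\rho^{-3}\int_{S_\rho}w_\rho$ counts the cubes of side $\rho$ which meet $S$, with a discount far from $K$. A velocity of size $1/\ell$ puts energy $\ell$ in a cube of side $\ell$. The bound $\||u|^2\|_{[\ell]}\le\delta$ therefore says that the local Reynolds number is small on average. It nevertheless allows a single cube to carry energy $\delta\ell^{1/2}$, which is much larger than $\ell$.
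\end{remark}

\begin{lemma}\label{lem:cap}
The following statements hold with absolute constants.
\begin{itemize}
\item[(a)] $\|f\|_{[\ell]}\le\ell^{-1/2}\|f\|_{L^1}$, and $\|f\|_{[\ell]}\le(R/\ell)^{1/2}\|f\|_{[R]}$ for $\ell\le R\le1$. If $\rho\in\D\cap[\ell,2\ell)$, then $\|w_\rho\|_{[\ell]}\le C\ell^2$.
\item[(b)] $\int_{S_{a\rho}}w_\rho\le C_a\int_{S_\rho}w_\rho$. In particular $\Cp_\ell(S_{a\ell})\le C_a\Cp_\ell(S)$.
\item[(c)] $\|k_r*f\|_{[\ell]}\le C\|f\|_{[\ell]}$ for $0<r\le\ell$.
\item[(d)] If $\Omega$ is a union of $n$ cubes of side $\ell$, and $\ell'\le R\le1$, then
\[
\Cp_{\ell'}(\Omega)\le(\ell'/R)^{1/2}\Cp_R(\Omega)+Cn\,\ell'^{1/2}\sum_{\ell'\le\rho<R}\rho^{-5/2}(\rho+\ell)^3 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (d) follow from the definition. For (b), take a maximal $\rho$-separated subset $\{x_i\}$ of $S$. The balls $B(x_i,(a+1)\rho)$ cover $S_{a\rho}$, while the balls $B(x_i,\rho/2)$ are disjoint and lie in $S_\rho$. By \eqref{kernel}, the values of $w_\rho$ on each large ball are comparable.

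For (c), \eqref{kernel} gives $k_r*w_\rho\le Cw_\rho$ for all $\rho\ge\ell$. Hence $\int k_r(y)\Cp_\ell(S-y)\,dy\le C\Cp_\ell(S)$. It remains to note that $\int_Sk_r*|f|=\int k_r(y)\int_{S-y}|f|\,dy$.
\end{proof}

The next lemma shows that attaching connected clusters to a set costs no more than their volume. Tile $\R^3$ by closed cubes of side $\ell$. A \emph{chain} is a finite sequence of cubes in which consecutive ones intersect.

\begin{lemma}\label{lem:chain}
Let $\mathcal S$ be the family of cubes meeting $S$. Let $\mathcal B$ be a family of $n$ cubes, each of which is joined to a cube of $\mathcal S$ by a chain lying in $\mathcal B$, except possibly for its last cube. Let $U$ be the union of all cubes that intersect a cube of $\mathcal S\cup\mathcal B$. Then
\[
\Cp_\ell(U)\le C\big(\Cp_\ell(S)+n\ell\big).
\]
\end{lemma}

\begin{proof}
Fix $\rho\ge\ell$. Among the centres of the cubes of $\mathcal B$ at distance at least $10\rho$ from $S$, choose a maximal $10\rho$-separated set $P$. The chain starting at $x\in P$ must leave $B(x,5\rho)$, so this ball contains at least $\rho/\ell$ centres of cubes of $\mathcal B$. These balls are disjoint, whence $\#P\le n\ell/\rho$.

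The set $U_\rho$ is covered by $S_{15\rho}$ and the balls $B(x,15\rho)$, $x\in P$. By Lemma \ref{lem:cap}(b),
\[
\int_{U_\rho}w_\rho\le C\int_{S_\rho}w_\rho+Cn\ell\rho^2 .
\]
We conclude because $\ell^{1/2}\sum_{\rho\ge\ell}\rho^{-1/2}\le C$.
\end{proof}

\section{The Evolution Problem for a Viscous Rough Filament}

A \emph{suitable solution} is a divergence-free field $u$, weakly continuous from $(0,\infty)$ to $L^2$, with $u\in L^\infty(t,\infty;L^2)$ and $\nabla u\in L^2((t,\infty)\times\R^3)$ for all $t>0$, which has the following two properties. It solves the Navier--Stokes equations in distributions, with $p=\partial_i\partial_jG_0*(u_iu_j)$. It also satisfies
\begin{equation}\label{LEI}
\int\phi|u|^2(t)+2\int_0^t\!\!\int\phi|\nabla u|^2\le\int_0^t\!\!\int|u|^2(\partial_s\phi+\Delta\phi)+(|u|^2+2p)\,u\cdot\nabla\phi
\end{equation}
for all $t>0$ and all $0\le\phi\in C_c^\infty((0,\infty)\times\R^3)$. We call it a \emph{Leray solution} if moreover $u(t)$ converges in $L^2$ to its initial datum as $t\to0$.

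We recall the classical theory \cite{Ler,CKN,LR}. Every divergence-free datum $v\in L^2$ has a Leray solution. Every Leray solution satisfies the energy inequality from time zero, and the Duhamel formula
\begin{equation}\label{duhamel}
u(t)=z(t)-\int_0^tO(t-s)*(u\otimes u)(s)\,ds,\qquad z(t)=e^{t\Delta}v ,
\end{equation}
where $|O(s,x)|\le C(\sqrt s+|x|)^{-4}$ and $\|O(s)*f\|_2\le Cs^{-1/2}\|f\|_2$. Letting $\phi$ tend to $\min(s/t,1)$ in \eqref{LEI} gives
\begin{equation}\label{energy}
\|u(t')\|_2^2+2\int_t^{t'}\|\nabla u\|_2^2\,ds\le\frac1t\int_0^t\|u\|_2^2\,ds,\qquad t'\ge t>0 .
\end{equation}

Our assumption on the curve is that it does not accumulate too much, in an averaged sense. For $\mathcal A\subset\mathcal Q_r$ and $\rho\ge r$, let $N_\rho(\mathcal A)$ be the number of cubes of $\mathcal Q_\rho$ containing a member of $\mathcal A$. Put $q=2+4/(2-\kappa)$.

\begin{hypothesis}\label{hyp}
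There are $M\ge1$ and $r_0\in\D$ with the following property. For each $r\in\D$ with $r\le r_0$ there is a finite partition of $[0,1]$ into intervals $I$ such that the numbers
\[
X(Q)=\sum_{I:\ \gamma(I)\cap3Q\ne\emptyset}Y_r(I)^3,\qquad Q\in\mathcal Q_r,
\]
satisfy, for every finite family $\mathcal A\subset\mathcal Q_r$,
\begin{equation}\label{P}
\sum_{Q\in\mathcal A}X(Q)^q\le M\sum_{\rho\ge r}(\rho/r)^{1/2}N_\rho(\mathcal A).
\end{equation}
\end{hypothesis}

\begin{example}
For a smooth embedded curve cut into arcs of length about $r$, the numbers $X(Q)$ are bounded and \eqref{P} is trivial. The \emph{fractional Brownian loop} of index $H$ is a three-dimensional fractional Brownian motion on $[0,1]$, started at $0$ and conditioned to return to $0$ at time $1$. For $H=1/2$ it is the Brownian loop. For $H>1/3$ we shall see in Section \ref{sec:random} that its canonical lift satisfies Hypothesis \ref{hyp} almost surely, with a deterministic $M$.
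\end{example}

\begin{theorem}\label{thm:det}
Assume Hypothesis \ref{hyp}. There are $\Gamma_0,C>0$ depending only on $\nu,\kappa,M$, and there is $T\in(0,1]$ depending on the rough path, such that the following holds for $|\Gamma|\le\Gamma_0$. Every Leray solution $u^\mu$ with datum $u_0^\mu$, $\mu>0$, satisfies
\begin{equation}\label{detbound}
\sup_{s\ge t}\|u^\mu(s)\|_2^2+\int_t^\infty\|\nabla u^\mu\|_2^2\,ds\le C\Gamma^2\,\Cp_{\sqrt t}(\R^3),\qquad0<t\le T,
\end{equation}
and the right-hand side is integrable at $t=0$.

Every sequence of such solutions with $\mu\to0$ has a subsequence converging in $L^2_{\rm loc}([0,\infty)\times\R^3)$. The limit $u$ is a suitable solution, it obeys \eqref{detbound}, and $u(t)\to u_0$ in distributions as $t\to0$.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\gamma$ be the fractional Brownian loop of index $H\in(1/3,1)$, and let $\alpha=\frac1{2H}-\frac12\in(0,1)$. There are constants $\Gamma_0,c,C>0$ depending only on $H$, and a random time $T>0$, such that almost surely the following holds for all $0<|\Gamma|\le\Gamma_0$.
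\begin{itemize}
\item[(i)] Every Leray solution $u^\mu$ with datum $u_0^\mu$, $\mu>0$, satisfies
\[
\sup_{s\ge t}\|u^\mu(s)\|_2^2+\int_t^\infty\|\nabla u^\mu\|_2^2\,ds\le C\Gamma^2t^{-\alpha},\qquad0<t\le T .
\]
\item[(ii)] Every sequence of such solutions with $\mu\to0$ has a subsequence converging in $L^2_{\rm loc}([0,\infty)\times\R^3)$ to a global suitable solution $u$ of \eqref{NS}, which obeys the same bound.
\item[(iii)] Every such limit satisfies
\[
\limsup_{t\to0}t^\alpha\|u(t)\|_2^2\ge c\Gamma^2,\qquad
\limsup_{t\to0}t^{\alpha-1}\int_0^t\|u(s)-e^{s\Delta}u_0\|_2^2\,ds\le C|\Gamma|^{8/3}.
\]
\item[(iv)] $u_0\notin B^{-1}_{\infty,\infty}(\R^3)+L^2_{\rm loc}(\R^3)$.
\end{itemize}
\end{theorem}

Thus the energy bound is sharp, and to leading order in $\Gamma$ every limit is the diffusing filament. The endpoint $H=1/3$ corresponds to $\alpha=1$, where the bound ceases to be integrable in time.

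The rest of this section is devoted to Theorem \ref{thm:det}. We first extract from Hypothesis \ref{hyp} the two facts that the fluid equations require.

\begin{lemma}\label{lem:data}
Assume Hypothesis \ref{hyp} and put $b=1/\nu-1\in[1,2)$. There are $A,C\ge1$ depending only on $\nu,\kappa,M$, and $T\in(0,1]$, such that
\begin{gather}
\Cp_{\ell'}(S)\le A(\ell/\ell')^b\,\Cp_\ell(S)\qquad\text{for all }S\text{ and }0<\ell'\le\ell\le\sqrt T,\label{sparse}\\
\big\||e^{t\Delta}u_0^\mu|^2\big\|_{[\sqrt t]}\le C\Gamma^2\qquad\text{for all }\mu>0\text{ and }0<t\le T .\label{data}
\end{gather}
\end{lemma}

\begin{proof}
Let $X_r=\sum_{Q\in\mathcal Q_r}X(Q)\one_Q$. Its nonzero values are at least $1$. Given $S$, let $\mathcal A$ be the family of cubes $Q\in\mathcal Q_r$ which meet $S$ and have $X(Q)\ne0$. A cube of $\mathcal Q_\rho$ containing one of them contains a point of $S$ within distance $4\rho$ of $K$, and $w_\rho\ge c$ on the ball of radius $\rho$ about that point. Hence $N_\rho(\mathcal A)\le C\rho^{-3}\int_{S_\rho}w_\rho$, and \eqref{P} gives
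\begin{equation}\label{Xnorm}
\|X_r^q\|_{[r]}\le Cr^2,\qquad r\le r_0 .
\end{equation}

It suffices to prove \eqref{sparse} for $\ell',\ell\in\D$ with $\ell\le r_0$, since rounding a scale up to $\D$ changes the capacity by a factor at most $\sqrt2$. Let $r\le\ell$. By Lemma \ref{lem:rough}(b),
\[
|Q\cap K_r|\le C(r/\ell)^{2-b}\ell^3X(Q),\qquad Q\in\mathcal Q_\ell .
\]
Together with \eqref{Xnorm} and Lemma \ref{lem:cap}(b),(c), this yields $\|k_r*\one_{K_r}\|_{[\ell]}\le C(r/\ell)^{2-b}\ell^2$. For $\rho<\ell$ we have
\[
w_\rho=(\rho/\ell)^\kappa w_\ell+\sum_{\rho\le r<\ell}(\rho/r)^\kappa k_r*\one_{K_r}.
\]
Since $\kappa>2-b$, we get $\|w_\rho\|_{[\ell]}\le C(\rho/\ell)^{2-b}\ell^2$, and therefore $\int_{S_\rho}w_\rho\le C\rho^{2-b}\ell^b\Cp_\ell(S)$. Summing over $\ell'\le\rho<\ell$ in the definition of $\Cp_{\ell'}$ proves \eqref{sparse}.

We turn to \eqref{data}. If $\Phi_s$ is the heat kernel, then $G_\mu=\int_0^\infty e^{-\mu^2/4s}\Phi_s\,ds$. Hence, for all $\mu$,
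\[
|e^{t\Delta}u_0^\mu|\le|\Gamma|\int_t^\infty|V_s|\,ds,\qquad V_s=\curl(\Phi_s*J).
\]
Let $r\le r_0$ and $r^2/4\le s\le r^2$. A smooth partition of unity subordinate to the cubes $3Q$, $Q\in\mathcal Q_r$, and Lemma \ref{lem:rough}(a) give $|V_s|\le Cr^{-3}k_r*X_r$. For $s\ge r_0^2$ we have $|V_s(x)|\le C_\gamma(\sqrt s+|x|)^{-4}$.

Put $\ell=\sqrt t\le r_0$ and $\eps=(2-\kappa)/2=2/(q-2)\le1/4$. By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation}\label{zpoint}
|e^{t\Delta}u_0^\mu|^2\le C\Gamma^2\sum_{\ell\le r\le r_0}(r/\ell)^{\eps/2}r^{-2}k_r*X_r^2+C_\gamma\Gamma^2(1+|x|)^{-4}.
\end{equation}
Next, $X_r^2\le(r/\ell)^\eps\one_{\{X_r>0\}}+(\ell/r)X_r^q$ and $\one_{\{X_r>0\}}\le Ck_r*\one_{K_r}$. From the definition of the weights, Lemma \ref{lem:cap}(a),(c) and \eqref{Xnorm} we obtain, for $\ell\le r\le r_0$,
\[
\|k_r*\one_{K_r}\|_{[\ell]}\le C(r/\ell)^\kappa\ell^2,\qquad\|k_r*X_r^q\|_{[\ell]}\le C(r/\ell)^{1/2}r^2 .
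\]
Using \eqref{kernel} we conclude that $r^{-2}\|k_r*X_r^2\|_{[\ell]}\le C(\ell/r)^\eps$. So the sum in \eqref{zpoint} has bounded norm. Finally $(1+|x|)^{-4}\le C_\gamma k*\one_{K_1}$ has norm at most $C_\gamma\ell^{2-\kappa}$. The last term of \eqref{zpoint} therefore has norm at most $\Gamma^2$ if $T$ is small.
\end{proof}

We now consider a Leray solution $u$, with heat flow $z$ as in \eqref{duhamel}.

\begin{definition}\label{def:F}
Fix $\tau\in(0,1/4]$. For $t=\ell^2$ let
\[
f_t=\frac1t\int_0^t|u|^2\,ds+\int_{t/4}^t|\nabla u|^2\,ds,\qquad
g=\frac1t\int_0^t|u|^2\,ds+\int_{\tau t/8}^t|\nabla u|^2\,ds .
\]
Tile $\R^3$ by closed cubes $Q$ of side $\ell$, and put $F_Q=t\,(k_\ell*g)(x_Q)$.
\end{definition}

The numbers $F_Q$ are invariant under the scaling $u\mapsto\ell u(\ell^2s,\ell x)$, so in the proofs of the next two lemmas we take $t=\ell=1$. In that case \eqref{kernel} gives
\begin{equation}\label{Fprop}
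\int_{5Q}g\le CF_Q,\qquad\sum_{Q'}k(x_Q-x_{Q'})F_{Q'}\le CF_Q .
\end{equation}

Choose $\chi\in C_c^\infty(B(0,1))$ equal to $1$ near $0$, and split the pressure as $p=p'+p''$, where
\[
p'=\partial_i\partial_j(\chi G_0)*(u_iu_j),\qquad p''=\Pi_{ij}*(u_iu_j),\qquad\Pi_{ij}=\partial_i\partial_j\big((1-\chi)G_0\big).
\]
The first operator is bounded on $L^2$ and has range one. The second kernel satisfies $\Pi\in\Sob^1$ and $|\nabla\Pi|\le Ck$. By Sobolev's inequality,
\begin{equation}\label{press}
\int_{\tau/8}^1\Big(\|u\|_{L^4(3Q)}^2+\|p'\|_{L^2(3Q)}+\|\nabla p''\|_{L^\infty(3Q)}\Big)ds\le CF_Q .
\end{equation}

\begin{lemma}\label{lem:local}
For every cube $Q$,
\begin{equation}\label{EQ}
E_Q:=\sup_{\tau t/4\le s\le t}\|u(s)\|_{L^2(Q)}\le C_\tau\ell^{1/2}\big(F_Q^{1/2}+F_Q\big).
\end{equation}
If $F_Q\le1$, then
\begin{equation}\label{good}
\frac1t\int_{\tau t/2}^t\int_Q|u-z|^2\le C_\tau\ell F_Q^2 .
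\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be a cutoff equal to $1$ on $[\tau/4,1]\times Q$ and vanishing for $s\le\tau/8$ or $x\notin3Q$. Put $e=\sup_{s\le1}\|\eta u\|_2<\infty$. Take $\phi=\eta^2$ in \eqref{LEI}, and integrate by parts in the term containing $p''$. Each nonlinear term then contains a factor $\eta u$. By \eqref{press}, $e^2\le C_\tau F_Q(1+e)$, which proves \eqref{EQ}.

For \eqref{good}, write $(u-z)(s,x)$ by \eqref{duhamel} as an integral in the variables $(s',y)$, for $s\in[\tau/2,1]$ and $x\in Q$. Outside the region $\{s'\ge\tau/4,\ y\in3Q\}$ the kernel is at most $C_\tau k(x-y)$, so this part is bounded pointwise by $C_\tau F_Q$. The remaining part has $L^2$ norm in $x$ at most
\[
C\int_{\tau/4}^s(s-s')^{-1/2}\|u(s')\|_{L^4(3Q)}^2\,ds' .
\]
We have $\|u\|_{L^4(3Q)}^2\le C\|u\|_{L^2(3Q)}^{1/2}\|u\|_{\Sob^1(3Q)}^{3/2}$. Applying \eqref{EQ} to the cubes of $3Q$ and using $F_Q\le1$, we see that this function has norm at most $C_\tau F_Q$ in $L^{4/3}(\tau/4,1)$. Since $s^{-1/2}\in L^{4/3}(0,1)$, Young's inequality gives the same bound for the convolution in $L^2(\tau/2,1)$.
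\end{proof}

The next lemma bounds the energy flux into a region with a quiet boundary. No smallness is assumed inside or outside the region.

\begin{lemma}\label{lem:flux}
Let $h\in(0,1]$, and let $\phi\in C_c^\infty(\R^3)$ satisfy $0\le\phi\le1$ and $|\nabla\phi|\le C/\ell$. Assume that $F_Q\le h$ for every cube $Q$ on which $\phi$ is not constant. Let $\mathcal U$ be a family containing all the cubes on which $\phi\not\equiv0$. Then
\[
\int_{\tau t/2}^t\Big|\int(|u|^2+2p)\,u\cdot\nabla\phi\,dx\Big|\,ds\le C_\tau h^{1/2}\ell\sum_{Q\in\mathcal U}F_Q .
\]
\end{lemma}

\begin{proof}
Call $Q$ a transition cube if $\phi$ is not constant on it. By \eqref{press} and \eqref{EQ}, the terms with $|u|^2$ and $p'$ contribute at most $CE_QF_Q\le C_\tau h^{1/2}F_Q$ for each transition cube, and nothing for the other cubes.

To treat $p''$, note that $\int u(x)\cdot\nabla\Pi_{ij}(x-y)\,dx=0$, because $\dv u=0$. Therefore
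\[
\int p''u\cdot\nabla\phi=-\iint\big(\phi(x)-\phi(y)\big)\,u(x)\cdot\nabla\Pi_{ij}(x-y)\,(u_iu_j)(y)\,dx\,dy .
\]
Write $Q\sim Q'$ if $\phi$ is not constant on $Q\cup Q'$. The time integral of the modulus of the last expression is at most
\begin{equation}\label{pairs}
C\sum_{Q,Q':\ Q\sim Q'}k(x_Q-x_{Q'})\,E_QF_{Q'} .
\end{equation}
We claim that for every fixed $Q$,
\begin{equation}\label{shield}
\sum_{Q':\ Q'\sim Q}k(x_Q-x_{Q'})F_{Q'}\le C\min(F_Q,h).
\end{equation}
The bound by $CF_Q$ is in \eqref{Fprop}. For the other one, let $R$ be a transition cube whose centre is nearest to $x_Q$. If $Q'\sim Q$, the convex hull of $Q\cup Q'$ meets a transition cube, so $|x_R-x_Q|\le|x_Q-x_{Q'}|+2$. Hence $k(x_Q-x_{Q'})\le Ck(x_R-x_{Q'})$, and by \eqref{Fprop} the sum is at most $CF_R\le Ch$.

In every pair in \eqref{pairs}, at least one cube belongs to $\mathcal U$. By \eqref{EQ} and \eqref{shield}, the pairs with $Q\in\mathcal U$ contribute at most
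\[
C_\tau\sum_{Q\in\mathcal U}(F_Q^{1/2}+F_Q)\min(F_Q,h)\le C_\tau h^{1/2}\sum_{Q\in\mathcal U}F_Q .
\]
For the pairs with $Q'\in\mathcal U$ we use $E_Q\le C_\tau(h^{1/2}+h^{-1/2}F_Q)$, and \eqref{shield} with the roles of the cubes exchanged. They contribute at most $C_\tau h^{1/2}\sum_{Q'\in\mathcal U}F_{Q'}$.
\end{proof}

We can now prove the a priori estimate. It uses nothing about the compact set $K$ except \eqref{sparse}.

\begin{proposition}\label{prop:apriori}
Given $A\ge1$ and $b\in(0,2)$, there are $\delta_*,C_*>0$ with the following property. Assume \eqref{sparse} for some $T\le1$. Let $v\in\Sob^3$ be divergence free, and assume that for some $\delta_0\in(0,\delta_*]$
\[
\big\||e^{t\Delta}v|^2\big\|_{[\sqrt t]}\le\delta_0,\qquad0<t\le T .
\]
Then every Leray solution with datum $v$ satisfies
\[
\mathcal N(t):=\|f_t\|_{[\sqrt t]}\le\delta:=C_*\delta_0,\qquad0<t\le T .
\]
\end{proposition}

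\begin{proof}
Constants may depend on $A$ and $b$. Those that also depend on $\tau$ are written $C_\tau$. By \eqref{sparse},
\begin{equation}\label{compare}
\|f\|_{[\sqrt t]}\le A(t/s)^{b/2}\|f\|_{[\sqrt s]},\qquad0<s\le t\le T .
\end{equation}

\emph{Step 1: short times.} The energy inequality, and the equation tested against $v$, give
\[
\|u(t)-v\|_2^2+2\int_0^t\|\nabla u\|_2^2\,ds\le2\langle v-u(t),v\rangle=O(t).
\]
Also $\|z(t)-v\|_2=O(t)$. So $f_t$ is bounded by $\frac2t\int_0^t|z|^2ds$ plus a function with $L^1$ norm $O(t)$. By \eqref{compare} and Lemma \ref{lem:cap}(a),
\[
\limsup_{t\to0}\mathcal N(t)\le\frac{4A}{2-b}\,\delta_0 .
\]
We shall take $C_*>4A/(2-b)$, so that $\mathcal N\le\delta$ near $0$.

\emph{Step 2: the clusters.} Fix $t=\ell^2\le T$ and assume $\mathcal N\le\delta$ on $(0,t]$. Our goal is to show that $\mathcal N(t)\le\delta/(4A)$. The function $g$ is bounded by a sum of the functions $f_{4^{-j}t}$, whose number depends only on $\tau$. Hence $\|g\|_{[\ell]}\le C_\tau\delta$. By Lemma \ref{lem:cap}(c), every family $\mathcal U$ of cubes with union $U$ satisfies
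\begin{equation}\label{sumF}
\ell\sum_{Q\in\mathcal U}F_Q\le C\int_Uk_\ell*g\le C_\tau\delta\,\Cp_\ell(U).
\end{equation}

Put $h=\delta^{2/3}$, and call $Q$ \emph{bad} if $F_Q>h$. Since $g$ is integrable, there are finitely many bad cubes. Let $S$ be a bounded set and $\mathcal S$ the family of cubes meeting it. Let $\mathcal B$ consist of the bad cubes which are joined to $\mathcal S$ by a chain whose cubes, except possibly the last, are bad. Put $n=\#\mathcal B$, and let $\Omega$ be the union of the cubes of $\mathcal B$. Let $\mathcal U$ be the family of cubes that intersect a cube of $\mathcal S\cup\mathcal B$, and $U$ its union. By construction, no cube of $\mathcal U\setminus\mathcal B$ is bad.

By \eqref{sumF} and Lemma \ref{lem:chain},
\[
n\ell\le h^{-1}\ell\sum_{Q\in\mathcal U}F_Q\le C_\tau\delta^{1/3}\big(\Cp_\ell(S)+n\ell\big).
\]
If $\delta$ is small in terms of $\tau$, we can absorb the last term and obtain
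\begin{equation}\label{cluster}
n\ell\le C_\tau\delta^{1/3}\Cp_\ell(S),\qquad\Cp_\ell(U)\le C\,\Cp_\ell(S).
\end{equation}
The last constant does not depend on $\tau$.

\emph{Step 3: the energy in the clusters.} Choose $\phi\in C_c^\infty(\R^3;[0,1])$ equal to $1$ on the cubes of $\mathcal S\cup\mathcal B$ and supported within distance $\ell/2$ of them, with $|\nabla^j\phi|\le C\ell^{-j}$ for $j\le2$. It is non-constant only on cubes of $\mathcal U\setminus\mathcal B$. Choose $\theta(s)$ increasing from $0$ to $1$ on $[\tau t/2,\tau t]$, with $\theta'\le4/(\tau t)$. Apply \eqref{LEI} to $\theta\phi$ and use Lemma \ref{lem:flux}. For $\tau t\le s\le t$ we get
\[
\int_S|u(s)|^2+2\int_{\tau t}^s\int_S|\nabla u|^2\le\mathcal R,
\]
where
\[
\mathcal R=4\int_\Omega f_{\tau t}+C_\tau\sum_{Q\in\mathcal U\setminus\mathcal B}\frac1t\int_{\tau t/2}^t\int_Q|u|^2+C_\tau h^{1/2}\ell\sum_{Q\in\mathcal U}F_Q .
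\]

By Lemma \ref{lem:cap}(d) and \eqref{cluster}, the first term satisfies
\[
\int_\Omega f_{\tau t}\le\delta\,\Cp_{\sqrt\tau\ell}(\Omega)\le\delta\big(\tau^{1/4}\Cp_\ell(U)+C_\tau n\ell\big)\le\big(C\tau^{1/4}\delta+C_\tau\delta^{4/3}\big)\Cp_\ell(S).
\]
In the second term we write $|u|^2\le2|z|^2+2|u-z|^2$. We bound $z$ by the hypothesis and \eqref{compare}, and $u-z$ by \eqref{good} with $F_Q^2\le hF_Q$. By \eqref{sumF} and \eqref{cluster}, the second and third terms together are at most $C_\tau(\delta_0+\delta^{4/3})\Cp_\ell(S)$.

Now $\int_Sf_t\le\tau\int_Sf_{\tau t}+\frac32\mathcal R$, and by \eqref{compare} we have $\tau\int_Sf_{\tau t}\le A\tau^{1-b/2}\delta\,\Cp_\ell(S)$. Taking the supremum over $S$, we arrive at
\[
\mathcal N(t)\le C\big(\tau^{1-b/2}+\tau^{1/4}\big)\delta+C_\tau\delta_0+C_\tau\delta^{4/3}.
\]
We first fix $\tau$ small, then $C_*$ large, and then $\delta_*$ small, so that each of the three terms is at most $\delta/(12A)$. This gives $\mathcal N(t)\le\delta/(4A)$.

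\emph{Step 4: continuation.} Let $t^*>0$ be the supremum of the times $t\le T$ such that $\mathcal N\le\delta$ on $(0,t]$. By Steps 2 and 3, $\mathcal N\le\delta/(4A)$ on $(0,t^*)$. For $t<t^*\le t'\le T$, inequality \eqref{compare} and Lemma \ref{lem:cap}(a) give
\[
\mathcal N(t')\le A(t'/t)^{b/2}\mathcal N(t)+t'^{-1/4}\|f_{t'}-f_t\|_{L^1}.
\]
The map $t\mapsto f_t$ is continuous from $(0,\infty)$ to $L^1$. Hence $\mathcal N\le\delta/2$ near $t^*$. It follows that $t^*=T$ and $\mathcal N(T)\le\delta$.
\end{proof}

The same estimates compare $u$ with the heat flow.

\begin{lemma}\label{lem:close}
In the setting of Proposition \ref{prop:apriori}, assume also that $\Cp_R(\R^3)\le M'R^{-2\alpha}$ for $R\le\sqrt T$, with some $\alpha>0$. Then
\[
\frac1t\int_{t/2}^t\|u-z\|_2^2\,ds\le CM'\delta^{4/3}t^{-\alpha},\qquad0<t\le\delta^{4/3}T .
\]
\end{lemma}

\begin{proof}
Keep $\tau$ as fixed above. Let $\Omega$ be the union of the $n$ cubes with $F_Q>\delta^{1/3}$. By \eqref{good} and \eqref{sumF}, the other cubes contribute at most $C\delta^{4/3}\Cp_\ell(\R^3)$. On $\Omega$ we bound $u$ and $z$ separately, and obtain a contribution at most $C\delta\,\Cp_\ell(\Omega)$.

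By \eqref{sumF}, $n\ell\le CM'\delta^{2/3}\ell^{-2\alpha}$. Lemma \ref{lem:cap}(d) with $\ell'=\ell$ and $R=\delta^{-2/3}\ell$ gives
\[
\Cp_\ell(\Omega)\le\delta^{1/3}\Cp_R(\R^3)+C\delta^{-1/3}n\ell\le CM'\delta^{1/3}\ell^{-2\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
We may assume $\Gamma\ne0$. For $\mu>0$ the field $u_0^\mu$ is smooth, and it and all its derivatives are $O(|x|^{-2})$. So it belongs to $\Sob^3$. By Lemma \ref{lem:data}, Proposition \ref{prop:apriori} applies with $\delta_0=C\Gamma^2$ if $|\Gamma|\le\Gamma_0$. Taking $S=\R^3$ and using \eqref{sparse}, we get
\begin{equation}\label{ui}
\frac1t\int_0^t\|u^\mu\|_2^2\,ds\le C\Gamma^2\Cp_{\sqrt t}(\R^3)\le C_\gamma t^{-b/2},\qquad b<2 .
\end{equation}
Together with \eqref{energy}, this proves \eqref{detbound}.

The solutions are therefore bounded in the energy space on $[t,\infty)$ for each $t>0$. By the usual compactness argument \cite{CKN,LR}, a subsequence converges strongly in $L^3_{\rm loc}((0,\infty)\times\R^3)$, and weakly in $L^2$ at every positive time. The pressures converge weakly in $L^{5/3}$ on compact time intervals in $(0,\infty)$. The limit $u$ is a suitable solution and obeys \eqref{detbound}.

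By \eqref{ui}, the convergence also holds in $L^2_{\rm loc}([0,\infty)\times\R^3)$. Since $L^1\subset\Sob^{-2}$, the equation gives
\[
\|u^\mu(t)-u_0^\mu\|_{\Sob^{-3}}\le C\int_0^t\big(\|u^\mu\|_2+\|u^\mu\|_2^2\big)\,ds ,
\]
which tends to $0$ with $t$, uniformly in $\mu$. As $u_0^\mu\to u_0$ in distributions, we conclude that $u(t)\to u_0$.
\end{proof}

\section{Brownian and Fractional Brownian Filaments}\label{sec:random}

Fix $H\in(1/3,1)$. Choose $\nu$ with $1/3<\nu<\min(H,1/2)$, and $\kappa\in[3/2,2)$ with $\kappa>3-1/H$. Constants now depend only on $H$ and on these choices, unless indicated otherwise.

Let $W$ be a two-sided fractional Brownian motion in $\R^3$ with $W_0=0$. It has a canonical geometric lift, the limit in probability of the lifts of its polygonal approximations \cite{CQ}, \cite[Chapter 15]{FV}. For $H=1/2$ this is the Stratonovich lift. The lift inherits the self-similarity, the stationarity of increments and the reversibility of $W$. Let $Y_i=Y_1([i,i+1])$, computed for $W$. We use three properties.

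\begin{itemize}
\item[(W1)] $Y_i$ is a function of the increments of $W$ on $[i,i+1]$, and $\PP(Y_i\ge y)\le Ce^{-cy^2}$. See \cite[Theorem 15.33]{FV}.
\item[(W2)] Given $W$ up to time $s\ge0$, the vector $W_{s+\Delta}$ is Gaussian with covariance at least $c\Delta^{2H}\mathrm{Id}$. This follows from the moving average representation.
\item[(W3)] Linear functionals of the increments on $[i,i+1]$ and on $[j,j+1]$ have correlation at most $C(1+|i-j|)^{2H-2}$ in absolute value.
\end{itemize}

To check (W3), it suffices to consider one component and $|i-j|\ge3$. Let $g_i,g_j$ be step functions supported in the two intervals. The covariance of their integrals against $dW$ is the integral of $g_i\otimes g_j$ against the smooth kernel $H(2H-1)|s-s'|^{2H-2}$. So it is at most $C|i-j|^{2H-2}\|g_i\|_{\Sob^{-1}}\|g_j\|_{\Sob^{-1}}$. The variance of $\int g_i\,dW$ is a multiple of $\|g_i\|^2_{\dot\Sob^{1/2-H}}$, which dominates $c\|g_i\|_{\Sob^{-1}}^2$ for functions supported in a unit interval.

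We shall use the following inequality \cite[Theorem 1(i)]{CDP}. If the joint covariance matrix of centred, jointly Gaussian vectors $Z_i$ is dominated by the block diagonal matrix with blocks $p_i\operatorname{Cov}(Z_i)$, then $\EE\prod f_i(Z_i)\le\prod\|f_i(Z_i)\|_{L^{p_i}}$ for all $f_i\ge0$. By (W3) and $2ab\le a^2+b^2$, the condition holds for finitely many increments in the intervals $[i,i+1]$, $i\in\mathcal I$, as soon as $p_i\ge C\sum_{j\in\mathcal I}(1+|i-j|)^{2H-2}$. Conditioning on more and more increments, we obtain for such $p_i$
\begin{equation}\label{holder}
\PP(Y_i\ge y_i\text{ for all }i\in\mathcal I)\le\prod_{i\in\mathcal I}\PP(Y_i\ge y_i)^{1/p_i}.
\end{equation}

By (W2), for $a<1$ the conditional density of $W_1$ given $W|_{[0,a]}$ is bounded. By Bayes' formula, the law of the loop $\gamma$ on $[0,a]$ has a bounded density with respect to that of $W$. The law of the loop is also invariant under $\xi\mapsto1-\xi$. Its canonical lift is therefore well defined, and almost sure properties of $W|_{[0,1/2]}$ hold for both halves of $\gamma$.

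Call a finite family $\mathcal T\subset\mathcal Q_1$ \emph{thin} if every ball of radius $R\ge2$ contains at most $C_0\log^2R$ of its centres. Here $C_0$ is an absolute constant, fixed in the proof of Lemma \ref{lem:hyp}.

\begin{lemma}\label{lem:thin}
Let $X(Q)$, $Q\in\mathcal Q_1$, be the sum of $Y_i^3$ over the indices $0\le i\le N$ such that $W([i,i+1])$ meets $3Q$. There are $c,y_0>0$, independent of $N$, such that for every thin family $\mathcal T$ and every $y\ge y_0$,
\[
\PP\big(X(Q)>y^8\text{ for all }Q\in\mathcal T\big)\le\exp\big(-c\sqrt y\,\#\mathcal T\big).
\]
\end{lemma}

\begin{proof}
Let $d(x)$ be the distance from $x$ to the centres of $\mathcal T$, and fix $\beta\in(1,3H)$. By thinness, a Gaussian vector with any mean and with covariance $\sigma^2\mathrm{Id}$, $\sigma\ge c$, falls in $\{d\le R\}$ with probability at most $CR^3\sigma^{-3}\log^2(2+\sigma)$. Conditioning successively and using (W2), we get, for $0=i_0\le i_1<\dots<i_n$ and $R_j\ge1$,
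\begin{equation}\label{visits}
\PP\big(d(W_{i_j})\le R_j\text{ for }1\le j\le n\big)\le\prod_{j=1}^nCR_j^3(1+i_j-i_{j-1})^{-\beta}.
\end{equation}
We say that $i$ \emph{visits} $Q$ if $W([i,i+1])$ meets $3Q$. In that case $|W_i-x_Q|\le3Y_i$. On the event in the statement, one of the following two cases occurs.

\emph{Case 1: at least half of the cubes are visited only by indices with $Y_i\le y$.} Each such cube has at least $y^5$ visitors, and each of these visits at most $C_0\log^2(3y)$ cubes of $\mathcal T$. So, for large $y$, the number $V$ of indices with $d(W_i)\le3y$ is at least $y^4\#\mathcal T$. Expanding the product and using \eqref{visits}, we find
\[
\EE(1+a)^V\le\sum_{n\ge0}(Cay^3)^n\le2\qquad\text{for }a=cy^{-3}.
\]
Hence this case has probability at most $2\exp(-cy\,\#\mathcal T)$.

\emph{Case 2: at least half of the cubes are visited by an index with $Y_i>y$.} We select a sparse set of indices, to which \eqref{holder} can be applied efficiently. Call $i$ a \emph{leader} if $Y_j\le\max(2Y_i,|i-j|)$ for all $0\le j\le N$. For a leader $i$,
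\begin{equation}\label{leader}
|W_j-W_i|\le\Delta\max(2Y_i,\Delta)\qquad\text{whenever }|j-i|\le\Delta .
\end{equation}
From an index $j$ which is not a leader we can pass to an index $j'$ with $Y_{j'}>2Y_j$ and $|j-j'|<Y_{j'}$. Iterating, we reach a leader $i$ with $Y_i\ge Y_j$ and $|i-j|\le2Y_i$. Thus to each of the cubes under consideration we can assign a leader $i=i(Q)$ with
\[
Y_i>y,\qquad|W_i-x_Q|\le7Y_i^2 .
\]

Let $\mathcal I$ be the set of assigned leaders, and $y_i=\lfloor Y_i\rfloor$. If $i\in\mathcal I$ and $|i(Q)-i|\le\Delta$, then $Y_{i(Q)}\le\max(2Y_i,\Delta)$. By \eqref{leader}, $|x_Q-W_i|\le C(\Delta+Y_i)^2$. Thinness now gives
\[
\#\{Q:|i(Q)-i|\le\Delta\}\le C\log^2(\Delta+Y_i).
\]
Taking $\Delta=0$, and then summing over dyadic $\Delta$, we obtain
\begin{equation}\label{constraints}
\sum_{i\in\mathcal I}y_i\ge c\sqrt y\,\#\mathcal T,\qquad\qquad\sum_{j\in\mathcal I}(1+|i-j|)^{2H-2}\le C\sqrt{y_i}\quad\text{for }i\in\mathcal I .
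\end{equation}

Now fix a set $\mathcal I=\{i_1<\dots<i_n\}$ and integers $y_i\ge y-1$ satisfying \eqref{constraints}. Consider the event that $Y_i\ge y_i$ and $d(W_i)\le28y_i^2$ for all $i\in\mathcal I$. By (W1) and \eqref{holder} with $p_i=C\sqrt{y_i}$, its probability is at most $\prod_i\exp(-cy_i^{3/2})$. It is also bounded by \eqref{visits}. Take the geometric mean of these bounds with weights $\eps$ and $1-\eps$, where $\beta'=(1-\eps)\beta>1$. Then multiply by $\exp(\sum y_i-c\sqrt y\,\#\mathcal T)\ge1$, and sum over all choices of $\mathcal I$ and $(y_i)$. We find that Case 2 has probability at most
\[
e^{-c\sqrt y\,\#\mathcal T}\sum_{n\ge1}\Big(C\sum_{\Delta\ge0}(1+\Delta)^{-\beta'}\sum_{m\ge y-1}m^6e^{m-c\eps m^{3/2}}\Big)^n .
\]
For large $y$ the series is at most $1$.
\end{proof}

\begin{lemma}\label{lem:hyp}
Almost surely, the loop $\gamma$ satisfies Hypothesis \ref{hyp} with a deterministic constant $M$. Moreover $\Cp_\ell(\R^3)\le C\ell^{1-1/H}$ for all sufficiently small $\ell$, with a deterministic constant $C$.
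\end{lemma}

\begin{proof}
Cut each half of the loop at the multiples of $r^{1/H}$, counted from $0$ and from $1$ respectively. The number $X(Q)$ is the sum of the contributions of the two halves. So it suffices to prove \eqref{P} for $W|_{[0,1/2]}$. After scaling by $1/r$, the numbers $X(Q)$ are bounded by those of Lemma \ref{lem:thin}. Choose $a$ so large that this lemma, with $y=(am)^2$, gives the bound $2^{-14m\#\mathcal T}$ for all integers $m\ge1$.

Fix $r$ and $m$. Put $L_0=1$ and $L_j=2^{12^{j-1}m}$ for $j\ge1$, and let $n\ge0$ be the largest integer with $L_nr\le1$. Cubes of $\mathcal Q_{L_jr}$ are said to have level $j$. A cube of level $0$ is \emph{marked} if $X(Q)>(am)^{16}$. A cube of level $j\ge1$ is marked if it contains at least $24$ marked cubes of level $j-1$.

A marked cube of level $n$ is the root of a tree of marked cubes, in which each cube of positive level has exactly $24$ children. The $24^n$ leaves, scaled by $1/r$, form a thin family. Indeed a cube of level $j$ contains at most $24^j$ leaves, and a ball of radius $R\in(L_{j-1},L_j]$ meets a bounded number of such cubes. For $j\ge2$ we have $\log_2R\ge12^{j-2}$, so $24^j\le C\log^2R$. This fixes $C_0$.

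The number of possible trees with a given root is at most
\[
\prod_{j=1}^nL_j^{3\cdot24^{n-j+1}}\le2^{6m24^n}.
\]
So a given cube of level $n$ is marked with probability at most $2^{-8m24^n}$. This is at most $r^72^{-m}$, because $2^{12^nm}=L_{n+1}>1/r$. At most $Cr^{-6}$ cubes of level $n$ meet $B(0,1/r)$. For small $r$, every marked cube meets this ball. Summing over $m\ge1$ and $r\in\D$ and using the Borel--Cantelli lemma, we conclude that almost surely, for all small $r$ and all $m$, no cube of level $n$ is marked.

In that case every marked cube of level $0$ has a first unmarked ancestor, at some level $j\in[1,n]$. This ancestor contains fewer than $24$ marked cubes of level $j-1$, each made of $L_{j-1}^3\le L_j^{1/4}$ cubes of level $0$. Hence, for every finite $\mathcal A\subset\mathcal Q_r$,
\[
\#\{Q\in\mathcal A:X(Q)>(am)^{16}\}\le24\sum_{j=1}^nL_j^{1/4}N_{L_jr}(\mathcal A)\le24\cdot2^{-m/4}\sum_{\rho\ge r}(\rho/r)^{1/2}N_\rho(\mathcal A).
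\]
Multiplying by $(a(m+1))^{16q}$, summing over $m$ and adding $a^{16q}\#\mathcal A$ gives \eqref{P}.

For the second statement, we use that the maximal correlation of two Gaussian spaces is attained by linear functionals \cite[Chapter 10]{Jan}. By (W3), $|\operatorname{Cov}(Y_i^3,Y_j^3)|\le C(1+|i-j|)^{2H-2}$. The Chebyshev inequality and the Borel--Cantelli lemma then give $\sum_IY_r(I)^3\le Cr^{-1/H}$ for all small $r\in\D$. By Lemma \ref{lem:rough}(b), $|K_r|\le Cr^{3-1/H}$. Since $\kappa>3-1/H$, we get $\int w_\rho\le C\rho^{3-1/H}$ for all small $\rho$. Therefore
\[
\Cp_\ell(\R^3)\le C\ell^{1-1/H}+C_\gamma\ell^{1/2},
\]
and the last term is negligible for small $\ell$.
\end{proof}

The last lemma shows that large local circulation occurs on a positive fraction of the loop. Fix $\varphi\in C_c^\infty(B(0,1);\R^3)$ with $\curl\varphi\not\equiv0$, and put $\varphi_{x,r}=\varphi((\cdot-x)/r)$.

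\begin{lemma}\label{lem:lower}
For every integer $\Lambda\ge1$ there is a deterministic $c_\Lambda>0$ such that, almost surely, the following holds for infinitely many $r\in\D$. There are at least $c_\Lambda r^{-1/H}$ points $x\in K$, at mutual distance at least $2r$, with $|J(\varphi_{x,r})|>\Lambda r$.
\end{lemma}

\begin{proof}
Since $3H>1$, property (W1) and the Borel--Cantelli lemma show that $|W_s|\to\infty$ as $|s|\to\infty$. So the variables
\[
Z_i=\int_\R\varphi(W_s-W_i)\cdot dW_s
\]
are well defined. They form a stationary ergodic sequence, because the increments of $W$ are mixing.

We claim that $\pi_\Lambda=\PP(|Z_0|>\Lambda)$ is positive. Choose a loop $\sigma\in C_c^\infty((0,1);\R^3)$ for which $\int\varphi(\sigma)\cdot d\sigma$ is as large as we please, and put $\sigma_\eps=\sigma(\cdot/\eps)$. The path $s\mapsto W_{\eps s}$, $s\in[0,1]$, tends to $0$ as a rough path when $\eps\to0$. By continuity of the rough integral and of translation by a smooth path,
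\[
Z_0(W+\sigma_\eps)\to Z_0(W)+\int\varphi(\sigma)\cdot d\sigma .
\]
So $|Z_0(W+\sigma_\eps)|>\Lambda$ with positive probability for suitable $\sigma$ and $\eps$. By the Cameron--Martin theorem the laws of $W+\sigma_\eps$ and $W$ are equivalent, and the claim follows.

Consider the times $\xi\in[1/8,1/4]$ which are multiples of $r^{1/H}$. By scaling and the ergodic theorem, the proportion of those for which
\[
\Big|\int_\R\varphi_{W_\xi,r}(W)\cdot dW\Big|>\Lambda r
\]
tends to $\pi_\Lambda$ in probability. By scaling and transience,
\begin{equation}\label{far}
\PP\Big(\inf_{|s-\xi|\ge1/8}|W_s-W_\xi|\le r\Big)\to0\qquad\text{as }r\to0,
\end{equation}
and this probability does not depend on $\xi$. We may therefore restrict the integral to $[0,1/2]$, and then replace $W$ by $\gamma$ thanks to the bounded density. Applying \eqref{far} to the reversed loop on $[1/8,1]$ shows that the second half of $\gamma$ affects a vanishing proportion of the times.

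Consequently, almost surely along a subsequence of $r$, at least $\pi_\Lambda r^{-1/H}/10$ of these times satisfy $|J(\varphi_{\gamma_\xi,r})|>\Lambda r$. A cube $Q\in\mathcal Q_r$ contains at most $X(Q)$ of the points $\gamma_\xi$. By \eqref{Xnorm} and Lemma \ref{lem:hyp},
\[
\sum_QX(Q)^2\le Cr^{-1}\Cp_r(\R^3)\le Cr^{-1/H}.
\]
By the Cauchy--Schwarz inequality, the points occupy at least $c\pi_\Lambda^2r^{-1/H}$ cubes. Keeping one point in a fixed fraction of these cubes gives the required separation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event where Lemmas \ref{lem:hyp} and \ref{lem:lower} hold, which does not depend on $\Gamma$. Since $2\alpha=1/H-1$, parts (i) and (ii) follow from Theorem \ref{thm:det} and Lemma \ref{lem:hyp}, after decreasing $T$. For the second bound in (iii), apply Lemma \ref{lem:close} to $u^\mu$, with $\delta=C\Gamma^2$. Sum over the intervals $[2^{-j-1}t,2^{-j}t]$, and let $\mu\to0$ using weak lower semicontinuity.

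For the first bound in (iii), take $\Lambda=1$ and exactly $\lceil c_1r^{-1/H}\rceil$ points $x_j$ as in Lemma \ref{lem:lower}. Recall that
\[
\langle u_0,\curl\varphi_{x,r}\rangle=\Gamma J(\varphi_{x,r}).
\]
With suitable signs, the divergence-free field $\psi=\sum_j\pm\curl\varphi_{x_j,r}$ satisfies
\[
\langle u_0,\psi\rangle\ge c|\Gamma|r^{-2\alpha},\qquad\|\psi\|_2+r^2\|\Delta\psi\|_2\le Cr^{-\alpha},\qquad\|\nabla\psi\|_\infty\le Cr^{-2}.
\]
Let $t=\eps r^2$ with $\eps\le1$. Testing the equation against $\psi$ and using the energy bound, we find
\[
|\langle u(t)-u_0,\psi\rangle|\le\int_0^t\big(\|u\|_2\|\Delta\psi\|_2+\|u\|_2^2\|\nabla\psi\|_\infty\big)\,ds\le C|\Gamma|\eps^{1-\alpha}r^{-2\alpha}.
\]
Fixing $\eps$ small, we get $\|u(t)\|_2\ge c|\Gamma|r^{-\alpha}\ge c|\Gamma|t^{-\alpha/2}$ for arbitrarily small $t$.

Finally, suppose that $u_0=v_1+v_2$ with $v_1\in B^{-1}_{\infty,\infty}$ and $v_2\in L^2_{\rm loc}$. Since $\|\curl\varphi_{x,r}\|_{B^1_{1,1}}\le Cr$, we have
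\[
|\Gamma J(\varphi_{x,r})|\le Cr\|v_1\|_{B^{-1}_{\infty,\infty}}+Cr^{1/2}\|v_2\|_{L^2(B(x,r))}.
\]
If $\Lambda$ is large enough, each of the disjoint balls provided by Lemma \ref{lem:lower} satisfies $\int_{B(x,r)}|v_2|^2\ge r$. Hence $\int_{K_1}|v_2|^2\ge c_\Lambda r^{1-1/H}$ for arbitrarily small $r$. This is impossible because $H<1$, and (iv) is proved.
\end{proof}

\end{document}
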